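\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\Mono}{\mathrm{Mono}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Kaplansky Classes, Direct Sums, and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03C45, 03C48, 03C60, 03C75, 03E55, 16D90}

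\begin{abstract}
Cox proved that a class of modules closed under pure extensions is stable if it is Uniformly Stationary Kaplansky at two suitable cardinals. We show that the non-uniform property at one cardinal suffices, and that stationarity cannot be dropped. For classes axiomatizable in infinitary logic, closure under finite direct sums alone implies stability. This applies to abstract elementary classes with pure embeddings. The same method shows in ZFC that every abstract elementary class of modules with amalgamation is stable, which Paolini and Shelah had derived from a strongly compact cardinal. Finally, the stability of all classes of modules closed under finite direct sums is equivalent to Vop\v{e}nka's Principle, and so is the stability of all Kaplansky classes closed under extensions.
\end{abstract}

\maketitle

\section{Introduction}

Complete first-order theories of modules are stable. Mazari-Armida \cite{Maz21,Maz23} asked whether the same holds for every abstract elementary class (AEC) of modules with pure embeddings, and under what conditions. Paolini and Shelah \cite{PS} found a counterexample (see also \cite{HMW}), so some condition is needed. Mazari-Armida and Trlifaj \cite{MT} showed that deconstructibility is enough. Cox \cite[Theorem 1.1]{Cox} then weakened deconstructibility to a variant of the Kaplansky property of \cite{ELR}. His theorem says that if $\kappa>|R|$ is regular and uncountable, $\lambda^{<\kappa}=\lambda$, and a class $\K$ of $R$-modules is closed under pure extensions and is both $<\kappa$- and $\lambda$-Uniformly Stationary Kaplansky, then $(\K,\Pure)$, $(\K,\K\text{-}\Pure)$ and $(\K,\Mono)$ are $\lambda$-stable. Here $\K$-$\Pure$ is the class of pure embeddings whose cokernel lies in $\K$.

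We first determine how much of this hypothesis is needed. Uniformity and the assumption at $\lambda$ can both be removed. Stationarity can be removed for one of the three classes of morphisms, and not for the other two. We write $\cc=2^{\aleph_0}$.

\begin{theorem}\label{thm_Kap}
Suppose $\K$ is a class of $R$-modules closed under pure extensions, $\kappa>|R|$ is regular and uncountable, and $\lambda^{<\kappa}=\lambda$.
\begin{enumerate}
\item If $\K$ is $<\kappa$-Kaplansky, then $(\K,\K\text{-}\Pure)$ is $\lambda$-stable.
\item If $\K$ is $<\kappa$-Stationary Kaplansky, then $(\K,\Pure)$ and $(\K,\Mono)$ are $\lambda$-stable too.
\end{enumerate}
On the other hand:
\begin{enumerate}[resume]
\item There is a ring of size $\cc$ over which, for every $\lambda>\cc$, some class $\K$ is closed under all extensions and is both $\cc$-Kaplansky and $\lambda$-Kaplansky, while neither $(\K,\Pure)$ nor $(\K,\Mono)$ is $\lambda$-stable.
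\end{enumerate}
\end{theorem}

For axiomatizable classes no Kaplansky property has to be assumed, and closure under pure extensions can be weakened to closure under finite direct sums.

\begin{theorem}\label{thm_Def}
Let $\theta\ge |R|+\aleph_0$, and let $\K$ be the class of $R$-modules satisfying a sentence of $L_{\infty,\theta^+}$ of quantifier rank at most $\alpha$. If $\K$ is closed under finite direct sums, then $(\K,\Pure)$ and $(\K,\Mono)$ are $\lambda$-stable whenever $\lambda^{\beth_{\alpha+1}(\theta)}=\lambda$.
\end{theorem}

Following \cite{PS}, an AEC is \textbf{almost $\lambda$-stable} if no single strong extension of a model $A$ of size $\lambda$ realizes more than $\lambda$ Galois types over $A$.

\begin{theorem}\label{thm_AEC}
Let $(\K,\preccurlyeq)$ be an AEC of $R$-modules and $\theta=\mathrm{LS}(\K)+|R|+\aleph_0$. There is a cardinal $\nu<\beth_{(2^\theta)^+}$ such that the following hold whenever $\lambda^\nu=\lambda$.
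\begin{enumerate}
\item If $\K$ is closed under finite direct sums, then $(\K,\Pure)$ and $(\K,\Mono)$ are $\lambda$-stable. When $\preccurlyeq$ is purity, $\nu=\beth_4(\theta)$ suffices for this part.
\item $(\K,\preccurlyeq)$ is almost $\lambda$-stable. If it has the Amalgamation Property, it is $\lambda$-stable.
\end{enumerate}
\end{theorem}

Part (1) answers Mazari-Armida's question positively for all classes closed under finite direct sums. Earlier positive answers for such classes use further hypotheses, such as closure under pure-injective envelopes \cite{Maz23}; see \cite{CP,HMP} for related results. Beard and Mazari-Armida \cite{BM} recently proved that $(\K,\Pure)$ is $\lambda$-stable whenever $\K$ is closed under pure submodules and $\lambda^{|R|+\aleph_0}=\lambda$. None of our theorems assumes closure under pure submodules, and theirs does not assume closure under direct sums. Part (2) was proved by Paolini and Shelah \cite{PS} for tame AECs, and hence for all AECs of modules if there is a strongly compact cardinal above $\theta$. We need neither assumption.

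It is natural to ask whether closure under finite direct sums suffices with no other hypothesis. The answer is a large cardinal axiom.

\begin{theorem}\label{thm_VP}
The following are equivalent in G\"odel--Bernays set theory with global choice.
\begin{enumerate}
\item Vop\v{e}nka's Principle.
\item For every ring $R$ and every class $\K$ of $R$-modules closed under finite direct sums, there is a $\kappa$ such that $(\K,\Pure)$ and $(\K,\Mono)$ are $\lambda$-stable whenever $\lambda^\kappa=\lambda$.
\item For every ring $R$ and every Kaplansky class $\K$ of $R$-modules closed under extensions, at least one of $(\K,\Pure)$ and $(\K,\Mono)$ is $\lambda$-stable for some infinite $\lambda>|R|$.
\end{enumerate}
\end{theorem}

As in \cite{Cox}, we study an extension $A\subseteq B$ through the intermediate module $A+(\N\cap B)$, where $\N$ is a small elementary submodel of the universe. The difference is that this module need not belong to $\K$. Theorems \ref{thm_Def} and \ref{thm_AEC} also rest on Theorem \ref{thm_Split}, which says that infinitary logic cannot distinguish a sufficiently pure exact sequence from a split one. We do not know whether the exponents in those two theorems are optimal. Remark \ref{rem_Qcoh} covers quasicoherent sheaves with geometric purity. We do not treat the parts of Cox's theorem about categorical purity of sheaves or about monoid acts.

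Modules are left modules, and classes of modules are closed under isomorphisms. A set $\N$ is \textbf{$<\kappa$-closed} if it contains all of its subsets of size $<\kappa$ as elements. In the Kaplansky and closure properties, a bound ``$\mu$'' means ``$<\mu^+$''. As in \cite{AR}, the bound in ``$\kappa$-pure'' is strict.

\section{Galois types, purity, and elementary submodels}

\subsection{Types and Kaplansky classes}

Fix a category of modules and embeddings, and an object $A$. Consider pairs $(f,b)$, where $f:A\to B$ is a morphism and $b\in B$. The \textbf{Galois types} over $A$ are the classes of the equivalence relation generated by $(f,b)\sim(gf,g(b))$, where $g$ is any morphism with domain $B$. We usually take $f$ to be an inclusion. The category is \textbf{$\lambda$-stable} if there are at most $\lambda$ types over each object of size $\lambda$. These definitions agree with those of \cite{Cox}, and do not assume amalgamation.

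Let $\kappa>|R|$ be regular and uncountable. A class $\K$ is \textbf{$<\kappa$-Kaplansky} if for every $M\in\K$ the set
\[
\{M_0\in[M]^{<\kappa} : M_0\text{ is a submodule, and } M_0,\ M/M_0\in\K\}
\]
is cofinal in $[M]^{<\kappa}$. It is \textbf{Kaplansky} if this holds for some $\kappa$, and \textbf{$<\kappa$-Stationary Kaplansky} if the displayed set is always stationary. The \textbf{Uniformly} Stationary Kaplansky property of \cite{Cox} is the stronger requirement that, for stationarily many $\N$ of size $<\kappa$, the trace $\N\cap M$ belongs to the displayed set for every $M\in\N\cap\K$ at once.

\subsection{Purity and traces}

Given a set $\cS$ of modules, an inclusion $X\subseteq Y$ is \textbf{$\cS$-pure} if every map from a member of $\cS$ to $Y/X$ lifts to $Y$. Taking $\cS=\emptyset$ gives $\Mono$, and taking the finitely presented modules gives $\Pure$. For regular $\kappa>|R|+\aleph_0$, the modules of size $<\kappa$ give \textbf{$\kappa$-purity}. Equivalently, $X$ is $\kappa$-pure in $Y$ if every system of $<\kappa$ linear equations with parameters in $X$ that is solvable in $Y$ is solvable in $X$. We use the following standard properties, valid for every $\cS$.

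\begin{fact}\label{fact_Pure}
\begin{enumerate}
\item Split embeddings are $\cS$-pure. The $\cS$-pure embeddings are closed under composition, finite direct sums, and pushouts.
\item If $gf$ is an $\cS$-pure embedding, so is $f$. In particular $(f,h):X\to Y\oplus Z$ is an $\cS$-pure embedding whenever $f$ is.
\item Let $X\subseteq Y\subseteq Z$. If $Y$ is $\cS$-pure in $Z$, then $Y/X$ is $\cS$-pure in $Z/X$. The converse holds if $X$ is $\cS$-pure in $Z$.
\end{enumerate}
\end{fact}

From now on $\cS$ is a fixed set of \emph{finitely presented} modules and $\cM$ is the class of $\cS$-pure embeddings. Thus $\Pure\subseteq\cM$, and results about $(\K,\cM)$ cover both $(\K,\Pure)$ and $(\K,\Mono)$.

A \textbf{model} will mean an $\N\prec(H_\chi,\in)$ with $R\cup\{R\}\subseteq\N$, where $\chi$ is a sufficiently large regular cardinal. The next fact is used throughout \cite{Cox}.

\begin{fact}\label{fact_Trace}
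If $\N$ is a model and $M\in\N$ is a module, then $\N\cap M$ is a pure submodule of $M$. It is $\kappa$-pure if $\N$ is $<\kappa$-closed. If $A\subseteq B$ are modules in $\N$ and $P=A+(\N\cap B)$, then $P/A=\N\cap(B/A)$. Hence $P$ is $\cS$-pure in $B$ if $A$ is. When $\N$ is $<\kappa$-closed, $P$ is $\kappa$-pure in $B$ if $A$ is.
\end{fact}

\begin{proof}
A system of equations of the relevant size over $\N\cap M$ is an element of $\N$, so if it has a solution in $M$ it has one in $\N\cap M$. A coset that belongs to $\N$ has a representative in $\N$. The last two assertions follow from Fact \ref{fact_Pure}(3).
\end{proof}

\subsection{A criterion for stability}

In this subsection $\kappa>|R|$ is regular and uncountable and $\lambda^{<\kappa}=\lambda$.

\begin{lemma}\label{lem_Count}
If $|A|\le\lambda$, then up to isomorphism over $A$ there are at most $\lambda$ pairs $(P,b)$ with $A\subseteq P$, $|P/A|<\kappa$ and $b\in P$.
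\end{lemma}

\begin{proof}
Write $P=(A\oplus F)/H$ with $F$ free of rank $<\kappa$ and $H\cap A=0$. Then $|H|\le|F|<\kappa$. Since $\kappa\le\lambda$, there are at most $\lambda^{<\kappa}$ choices of $F$, $H$ and $b$.
\end{proof}

\begin{lemma}\label{lem_Criterion}
Let $\K$ be closed under finite direct sums. Suppose that for every $\cS$-pure inclusion $A\subseteq B$ of members of $\K$ and every $b\in B$, there is an $\cS$-pure submodule $P$ of $B$ such that
\[
A+Rb\subseteq P,\qquad |P/A|<\kappa,\qquad P\text{ is a direct summand of a member of }\K.
\]
Then $(\K,\cM)$ is $\lambda$-stable.
\end{lemma}

\begin{proof}
Take any $X$ with $P\oplus X\in\K$. The maps
\[
B\longrightarrow B\oplus(P\oplus X)\longleftarrow P\oplus X,\qquad
y\mapsto(y,0,0),\quad (p,x)\mapsto(p,0,x),
\]
are morphisms of $(\K,\cM)$ and agree on $P$. So $b$ has the same type over $A$ as $(b,0)\in P\oplus X$. The same $X$ works for every isomorphic copy of $P$. Therefore the type of $b$ is determined by the isomorphism class of $(P,b)$ over $A$, and Lemma \ref{lem_Count} applies.
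\end{proof}

\section{Proof of parts (1) and (2) of Theorem \ref{thm_Kap}}\label{sec_Kap}

\subsection{Kaplansky classes}

We prove part (1) with $\cS$-purity in place of purity. So $\K$ is $<\kappa$-Kaplansky and closed under $\cS$-pure extensions, and the morphisms are the $\cS$-pure embeddings with cokernel in $\K$.

Let $A\subseteq B$ be a morphism and $b\in B$. Choose submodules
\[
A+Rb\subseteq C_0\subseteq C_*\subseteq C_1\subseteq B,\qquad |C_1/A|<\kappa,
\]
in three steps. The Kaplansky property for $B/A$ gives $C_0$ with $B/C_0\in\K$. Next take $C_*/A$ pure in $B/A$, so that $C_*$ is $\cS$-pure in $B$. Finally, the Kaplansky property for $B/C_0$ gives $C_1$ with $C_1/C_0\in\K$.

Put $B^+=B\oplus C_1/C_0$. Then $B^+\in\K$ and the inclusion $B\to B^+$ is a morphism. With bars denoting classes modulo $C_0$, there is an exact sequence
\begin{equation}\label{eq_Twist}
0\longrightarrow C_1\xrightarrow{\ c\mapsto(c,\bar c)\ }B^+\xrightarrow{\ (x,\bar y)\mapsto\bar x-\bar y\ }B/C_0\longrightarrow0.
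\end{equation}
It is $\cS$-pure. Indeed, given $S\in\cS$ and $h:S\to B/C_0$, lift the induced map $S\to B/C_*$ to $u:S\to B$. Then $\bar u-h$ takes values in $C_*/C_0\subseteq C_1/C_0$, and $(u,\bar u-h)$ lifts $h$.

Suppose a second extension $(B',b')$ yields a pair $(C_1',b')$ isomorphic to $(C_1,b)$ over $A$. Let $D$ be the pushout of $B^+\leftarrow C_1\cong C_1'\to B'^+$. The maps $B^+\to D$ and $B'^+\to D$ are $\cS$-pure, with cokernels $B'/C_0'$ and $B/C_0$. So $D\in\K$ and both maps are morphisms. On $A+Rb$, the first map of \eqref{eq_Twist} agrees with the inclusion $B\to B^+$, and likewise for $B'$. Hence $b$ and $b'$ have the same type. Lemma \ref{lem_Count} completes the proof. \qed

\subsection{Stationary Kaplansky classes}

For part (2) we verify the hypothesis of Lemma \ref{lem_Criterion}. Let $A\subseteq B$ be $\cS$-pure with $A,B\in\K$, and let $b\in B$. Apply the Stationary Kaplansky property to the single module $A\oplus B\in\K$. Stationary sets lift to $[H_\chi]^{<\kappa}$, so there is a model $\N$ of size $<\kappa$ containing $A,B,b$ such that, with $A_0=\N\cap A$ and $B_0=\N\cap B$,
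\[
A_0\oplus B_0\in\K\qquad\text{and}\qquad A/A_0\oplus B/B_0\in\K.
\]
By Fact \ref{fact_Trace}, $P=A+B_0$ is $\cS$-pure in $B$. Also $B_0$ is pure in $B$, hence in $P$, and $P/B_0\cong A/A_0$. We get a pure exact sequence
\[
0\longrightarrow B_0\oplus A_0\longrightarrow P\oplus A_0\oplus B/B_0\longrightarrow A/A_0\oplus B/B_0\longrightarrow0 .
\]
Its middle term lies in $\K$ and has $P$ as a summand. \qed

\begin{remark}\label{rem_Qcoh}
For a quasicompact semi-separated scheme $X$, the category $\mathrm{Qcoh}(X)$ is equivalent to the category of quasicoherent modules over a finite flat diagram of rings \cite{EE}. Modules over a finite diagram of rings are modules over a single ring $R$, and flatness makes the quasicoherent ones closed under kernels, cokernels and extensions. Geometric purity is $\cS$-purity, where $\cS$ consists of the modules induced from finitely presented modules at the vertices. So parts (1) and (2) of Theorem \ref{thm_Kap} hold in $\mathrm{Qcoh}(X)$ with geometric purity.
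\end{remark}

\section{Pure exact sequences in infinitary logic}

Fix $\theta\ge|R|+\aleph_0$ and an ordinal $\alpha$, and put $\mu=\beth_\alpha(\theta)$. A set is \textbf{small} if it has size at most $\theta$, and a \textbf{tuple} is a sequence of length $<\theta^+$.

Write $(M,\bar a)\equiv_\beta(M',\bar a')$ if $\bar a\mapsto\bar a'$ extends to an isomorphism of the generated submodules and, for every $\gamma<\beta$, each tuple $\bar c$ in either module can be matched by a tuple in the other so that the extended pairs are $\equiv_\gamma$-equivalent. This relation preserves $L_{\infty,\theta^+}$-formulas of quantifier rank at most $\beta$, where a block of like quantifiers counts once. It is compatible with finite direct sums, as one sees by matching tuples coordinatewise. It has at most $\beth_{\beta+1}(\theta)$ classes, by induction: a class is determined by its $\equiv_0$-class together with the $\equiv_\gamma$-classes of its extensions for $\gamma<\beta$. We write $M\prec_\alpha M'$ if $M\subseteq M'$ and $(M,\bar a)\equiv_\alpha(M',\bar a)$ for all tuples $\bar a$ in $M$.

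The middle term of a pure exact sequence is elementarily equivalent to the direct sum of its ends. This is a classical fact going back to Sabbagh; see \cite[Chapter 2]{Prest}. We prove an infinitary version. The argument is direct, and does not use the quantifier elimination of \cite{Sh} on which \cite{PS} relies.

\begin{theorem}\label{thm_Split}
If $0\to X\to Y\xrightarrow{\pi}Z\to0$ is $\mu^+$-pure exact, then $(Y,\bar x)\equiv_\alpha(X\oplus Z,\bar x)$ for every tuple $\bar x$ in $X$.
\end{theorem}

\begin{proof}
For each small submodule $S\subseteq Z$ and each $\beta\le\alpha$ we define a module $F_\beta(S)\supseteq S$ by recursion on $\beta$. Put $F_0(S)=S$. For $\beta>0$, consider the modules $F_\gamma(T)$ with $\gamma<\beta$ and $T$ a small submodule of $Z$ containing $S$. Choose one from each isomorphism class over $S$, and let $F_\beta(S)$ be their amalgamated sum over $S$. Then:
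\begin{enumerate}[label=(\alph*)]
\item each such $F_\gamma(T)$ maps to $F_\beta(S)$ by a homomorphism that is the identity on $S$;
\item the inclusion $S\to Z$ extends to a homomorphism $F_\beta(S)\to Z$;
\item $|F_\beta(S)|\le\beth_\beta(\theta)$.
\end{enumerate}
Here (a) is immediate, and (b) and (c) follow by induction. For (c), note that modules of size at most $\beth_\gamma(\theta)$ containing $S$ fall into at most $\beth_{\gamma+1}(\theta)$ isomorphism classes over $S$.

A \emph{section} on $S$ is a homomorphism $s:S\to Y$ such that $\pi s$ is the inclusion. Call it \emph{$\beta$-good} if it extends to a homomorphism $F_\beta(S)\to Y$. We claim:
\begin{equation}\label{eq_Good}
\text{if $\gamma<\beta$ and $T\supseteq S$ is small, every $\beta$-good section on $S$ extends to a $\gamma$-good section on $T$.}
\end{equation}
By (a), $s$ extends to some $u:F_\gamma(T)\to Y$. By (b), the inclusion of $T$ extends to some $q:F_\gamma(T)\to Z$. The map $q-\pi u$ vanishes on $S$, and $|F_\gamma(T)/S|\le\mu$ by (c). By $\mu^+$-purity there is a $w:F_\gamma(T)\to Y$ that vanishes on $S$ and satisfies $\pi w=q-\pi u$. Then $u+w$ extends $s$ and lifts $q$. Its restriction to $T$ proves \eqref{eq_Good}.

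A section $s$ on $S$ gives an isomorphism $\hat s:X\oplus S\to\pi^{-1}(S)$, $(x,z)\mapsto x+s(z)$. We show by induction on $\beta$ that if $s$ is $\beta$-good and $\bar a$ is a tuple in $X\oplus S$, then
\[
(X\oplus Z,\bar a)\equiv_\beta(Y,\hat s(\bar a)).
\]
The generated submodules are isomorphic via $\hat s$. Given $\gamma<\beta$ and a tuple $\bar c$ in $X\oplus Z$ or in $Y$, choose a small $T\supseteq S$ containing the image of $\bar c$ in $Z$. Extend $s$ to a $\gamma$-good section $t$ on $T$, and match $\bar c$ using $\hat t$ or its inverse. This completes the induction. The zero section on $S=0$ is $\alpha$-good, so the theorem follows.
\end{proof}

\begin{corollary}
If $\K$ is closed under $\equiv_\alpha$ and under direct summands, then $\K$ is $\lambda$-Uniformly Stationary Kaplansky whenever $\lambda^\mu=\lambda$.
\end{corollary}

\begin{proof}
The $\mu$-closed models of size $\lambda$ are stationary. If $\N$ is one of them and $M\in\N\cap\K$, then $M\equiv_\alpha(\N\cap M)\oplus M/(\N\cap M)$ by Fact \ref{fact_Trace} and Theorem \ref{thm_Split}.
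\end{proof}

Call a model $\N$ \textbf{rich} if it is $\mu$-closed, has size $2^\mu$, and contains all ordinals $\le2^\mu$. Every set belongs to a rich model.

\begin{lemma}\label{lem_Rich}
If $\N$ is rich, $M\in\N$ is a module, and $M_0=\N\cap M$, then $M_0\prec_\alpha M$ and $M\prec_\alpha M\oplus M/M_0$.
\end{lemma}

\begin{proof}
A tuple $\bar a$ in $M_0$ is an element of $\N$. The set of $\equiv_\alpha$-classes of the pairs $(M,\bar a\bar c)$ is therefore coded in $\N$, and it has size at most $2^\mu$. So for each tuple $\bar c$ in $M$ there is a tuple $\bar c'$ in $M_0$ with $(M,\bar a\bar c)\equiv_\alpha(M,\bar a\bar c')$. Induction on $\beta\le\alpha$ now gives $(M_0,\bar a)\equiv_\beta(M,\bar a)$.

Put $C=M/M_0$. Given a tuple $\bar c$ in $M$, take $\bar c'$ in $M_0$ with $(M,\bar c)\equiv_\alpha(M,\bar c')$. Then
\[
(M\oplus C,\bar c)\equiv_\alpha(M\oplus C,\bar c')\equiv_\alpha(M_0\oplus C,\bar c')\equiv_\alpha(M,\bar c')\equiv_\alpha(M,\bar c),
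\]
where the third equivalence is Theorem \ref{thm_Split}.
\end{proof}

\section{Proofs of Theorems \ref{thm_Def} and \ref{thm_AEC}}

We keep the notation of the previous section.

\subsection{Proof of Theorem \ref{thm_Def}}

The class $\K$ is closed under $\equiv_\alpha$. We apply Lemma \ref{lem_Criterion} with $\kappa=(2^\mu)^+$. Let $A\subseteq B$ be $\cS$-pure with $A,B\in\K$, and let $b\in B$. Take a rich $\N$ containing $A,B,b$, and put $A_0=\N\cap A$, $B_0=\N\cap B$ and $P=A+B_0$. Then $P$ is $\cS$-pure in $B$ and $|P/A|\le2^\mu$. Lemma \ref{lem_Rich} gives $B_0\in\K$. The sequence
\[
0\longrightarrow A_0\xrightarrow{\ a\mapsto(a,-a)\ }A\oplus B_0\longrightarrow P\longrightarrow0
\]
is $\mu^+$-pure exact, because $A_0$ is $\mu^+$-pure in $A$. By Theorem \ref{thm_Split}, $A_0\oplus P\equiv_\alpha A\oplus B_0\in\K$. So $P$ is a summand of a member of $\K$. \qed

\subsection{Axiomatizing an AEC}

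We use the standard axioms for an AEC \cite{Bal}, including closure and smoothness under directed unions, and \emph{coherence}: if $M\subseteq M'$ and both are $\preccurlyeq M''$, then $M\preccurlyeq M'$. The next lemma is a form of the axiomatization theorem of Shelah and Villaveces \cite{SV}. We include a proof of the form we need.

\begin{lemma}\label{lem_SV}
Let $(\K,\preccurlyeq)$ and $\theta$ be as in Theorem \ref{thm_AEC}. There is an $\alpha<(2^\theta)^+$ such that $\K$ is axiomatized by an $L_{\infty,\theta^+}$-sentence of quantifier rank at most $\alpha$, and such that $M\in\K$ and $M\prec_\alpha M'$ imply $M\preccurlyeq M'$.
\end{lemma}

\begin{proof}
Let $M$ be any module and $S\in\K$ a small submodule. Call $S$ \emph{$\beta$-strong} in $M$ if for every $\gamma<\beta$, each small subset of $M$ lies in a small $\gamma$-strong submodule $T$ with $S\preccurlyeq T$. If $S\preccurlyeq M$, then $S$ is $\beta$-strong for all $\beta$, by coherence and the L\"owenheim--Skolem axiom.

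A \emph{ladder} is a finite chain $S_0\subseteq N_0\subseteq S_1\subseteq\dots\subseteq S_n\subseteq N_n$ of small members of $\K$ with $S_i\preccurlyeq S_{i+1}$ and $N_i\preccurlyeq N_{i+1}$ for $i<n$, and with $S_0\not\preccurlyeq N_0$. There is no infinite chain of this kind, since $S_0$ and $N_0$ would both be $\preccurlyeq$ its union, contradicting coherence. So end-extension of ladders is well-founded. There are at most $2^\theta$ ladders up to isomorphism, so there is a $\beta<(2^\theta)^+$ greater than all their ranks.

Suppose $M\in\K$. A ladder inside $M$ with $N_n\preccurlyeq M$ and with $S_n$ $\gamma$-strong has rank at least $\gamma$. This follows by induction: for $\gamma'<\gamma$, choose a $\gamma'$-strong $S_{n+1}\supseteq N_n$ with $S_n\preccurlyeq S_{n+1}$, and then a small $N_{n+1}\preccurlyeq M$ containing it. Now let $S_0$ be $\beta$-strong in $M$, and take a small $N_0\preccurlyeq M$ containing it. Then $S_0\subseteq N_0$ cannot be a ladder, so $S_0\preccurlyeq N_0\preccurlyeq M$. Thus the $\beta$-strong submodules of $M\in\K$ are exactly the small $S\preccurlyeq M$.

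It follows that a module $M$ lies in $\K$ if and only if every small subset lies in a $\beta$-strong submodule, and $S\preccurlyeq T$ whenever $S\subseteq T$ are $\beta$-strong. (For sufficiency, $M$ is the directed union of these submodules.) Being $\beta$-strong is expressed by a formula of quantifier rank at most $2\cdot\beta$, so this condition has rank at most $\alpha=2\cdot\beta+2$. Finally, let $M\in\K$ and $M\prec_\alpha M'$. Then $M'\in\K$, and every small $S\preccurlyeq M$ is $\beta$-strong in $M'$, so that $S\preccurlyeq M'$. Smoothness gives $M\preccurlyeq M'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_AEC}}

Take $\alpha$ from Lemma \ref{lem_SV} and put $\nu=2^\mu=\beth_{\alpha+1}(\theta)$. Part (1) follows from Theorem \ref{thm_Def}. When $\preccurlyeq$ is purity, a module lies in $\K$ exactly when each small subset lies in a small pure submodule belonging to $\K$. This condition has quantifier rank $3$, which gives the bound $\beth_4(\theta)$.

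For part (2), let $A\preccurlyeq B$ with $|A|=\lambda=\lambda^\nu$. Using a $\mu$-closed model of size $\lambda$, choose a $\mu^+$-pure submodule $\bar A$ of $B$ of size $\lambda$ that contains $A$. For each $b\in B$ choose a rich $\N_b$ containing $\bar A,B,b$, and put
\[
A_b=\N_b\cap\bar A,\qquad B_b=\N_b\cap B,\qquad P_b=\bar A+B_b .
\]
By Fact \ref{fact_Trace}, $P_b$ is $\mu^+$-pure in $B$. So $P_b/B_b\cong\bar A/A_b$ is $\mu^+$-pure in $B/B_b$, and Theorem \ref{thm_Split} gives
\begin{equation}\label{eq_Coker}
B/P_b\oplus\bar A/A_b\equiv_\alpha B/B_b .
\end{equation}

There are at most $\lambda$ possibilities for $A_b$ and for the isomorphism class of $(P_b,b)$ over $\bar A$. Suppose $b$ and $b'$ agree in both respects. Let $D_0$ be the pushout of $B\supseteq P_b\cong P_{b'}\subseteq B$, and put $D=D_0\oplus\bar A/A_b$. The two resulting embeddings $i,i':B\to D$ are $\mu^+$-pure, they agree on $A$, and $i(b)=i'(b')$. The cokernel of $i$ is $B/P_{b'}\oplus\bar A/A_{b'}$. For every tuple $\bar x$ in $B$, Theorem \ref{thm_Split}, \eqref{eq_Coker} and Lemma \ref{lem_Rich} give, in that order,
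\[
(D,i(\bar x))\equiv_\alpha(B\oplus\operatorname{coker}i,\bar x)\equiv_\alpha(B\oplus B/B_{b'},\bar x)\equiv_\alpha(B,\bar x).
\]
By Lemma \ref{lem_SV}, $D\in\K$ and $i(B)\preccurlyeq D$. By symmetry $i'(B)\preccurlyeq D$. So $b$ and $b'$ have the same type over $A$, and $B$ realizes at most $\lambda$ types over $A$.

With amalgamation, any $\lambda^+$ types over $A$ can be realized in a single strong extension, built as the union of a chain. So there are at most $\lambda$ types over $A$. \qed

\section{Unstable Kaplansky classes}

Let $k=\mathbb{F}_2$, and let $\Lambda$ be the free $k$-algebra on generators $x_0,x_1,\dots$. A class $\cL$ of $\Lambda$-modules is \textbf{rigid} if $\End(L)=k$ for $L\in\cL$, and $\Hom(L,L')=0$ for distinct $L,L'\in\cL$. (A rigid class consists of representatives, and is not closed under isomorphisms.)

\begin{proposition}\label{prop_Example}
There is a ring $R$ of size $\cc$ with the following property. For every rigid class $\cL$ there is a $\cc$-Kaplansky class $\K$ of $R$-modules, closed under extensions, such that for each $\lambda>\cc$ there are
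\begin{itemize}
\item a module $A\in\K$ of size $\lambda$, and
\item for each $L\in\cL$, a pure extension $B_L\in\K$ of $A$ of size $\lambda+|L|$ and an element $b_L\in B_L$,
\end{itemize}
such that the $b_L$ have pairwise distinct types over $A$ in $(\K,\Mono)$, and hence also in $(\K,\Pure)$.
\end{proposition}

The modules will have two sorts. In the first, the type of one element controls a sequence of length $\cc^+$. In the second, the tail of that sequence identifies a member of $\cL$. Tensor products are over $k$, and limit ordinals are nonzero.

\subsection{Weights}

Put $\Omega=\cc^+$. Fix a Boolean algebra $\BB$ of subsets of $\Omega$, of size at most $\cc$, such that
\begin{equation}\label{eq_Sep}
\text{for each $\alpha\in\Omega$ and each countable $I\subseteq\Omega\setminus\{\alpha\}$, some $p\in\BB$ contains $\alpha$ and misses $I$.}
\end{equation}
To get one, identify $\Omega$ with a set of functions $\cc\to2$, and generate $\BB$ by the $\cc^{\aleph_0}=\cc$ sets obtained by prescribing countably many values. Regard $\BB$ as a commutative $k$-algebra. An element $x$ of a $\BB$-module $M$ has \textbf{weight} $\alpha$ if $px=0$ whenever $\alpha\notin p$; equivalently, $px=x$ whenever $\alpha\in p$. These elements form a subspace $M_\alpha$. Call $M$ \textbf{graded} if $M=\bigoplus_\alpha M_\alpha$. Submodules and quotients of graded modules are graded.

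\begin{lemma}\label{lem_Graded}
Graded modules are closed under extensions, and $M\mapsto M_\alpha$ is exact on them.
\end{lemma}

\begin{proof}
Let $M'\subseteq M$ with $M'$ and $M/M'$ graded. It suffices to lift each element $x+M'$ of weight $\alpha$ to $M_\alpha$. If $\alpha\notin p$ then $px\in M'$. Let $J\subseteq\Omega\setminus\{\alpha\}$ be the union of the supports of all these $px$. If $\alpha\notin q$, the identity $p(qx)=q(px)$ shows that the finite support of $qx$ contains $q\cap J$. By \eqref{eq_Sep}, $J$ is finite. Choose $q\supseteq J$ with $\alpha\notin q$. Then $x-qx$ is a lift of weight $\alpha$.
\end{proof}

\subsection{The first sort}

Let $R_0$ be the $k$-algebra generated by $\BB$, elements $g_\xi$ for $\xi<\cc$, orthogonal idempotents $e_n$ for $n<\omega$, and an element $\varphi$. The only further relations are that each $e_n$ commutes with $\BB$ and with the $g_\xi$.

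Let $U$ have basis $(u_\alpha)_{\alpha<\Omega}$, with $u_\alpha$ of weight $\alpha$. Let the $g_\xi$ act so that $g_\xi u_0=0$ and
\[
\{g_\xi u_\alpha:\xi<\cc\}=\{u_\beta:\beta<\alpha\}\qquad(\alpha>0).
\]
Define $\sigma:U\to U$ by $\sigma u_\alpha=u_{\alpha+1}$, and let $U_{<\beta}$ be the span of the $u_\alpha$ with $\alpha<\beta$.

Next put
\[
X'=k^{(\omega)}\oplus0\ \subseteq\ X=k^{(\omega)}\oplus k^\omega\ \subseteq\ Y=k^\omega\oplus k^\omega,
\]
with $e_n$ acting as the projection to coordinate $n$ in both summands. Let $\varepsilon_n\in k^\omega$ be the unit vectors and $\mathbf1$ the all-ones vector. Write $h|m$ for the truncation of $h\in k^\omega$ to the coordinates below $m$. Fix a decomposition $k^\omega=k^{(\omega)}\oplus k\mathbf1\oplus H$, and put $y=(\mathbf1,0)$ and $y_m=(\mathbf1|m,\varepsilon_m)$. Define a linear map $\rho:Y\to Y$ by
\[
\rho(y)=y,\qquad\rho(0,\varepsilon_m)=y_m,\qquad\rho=0\text{ on }(k^{(\omega)}\oplus H)\oplus(k\mathbf1\oplus H).
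\]
Then $\rho X'=0$, $\rho X\subseteq X$ and $\rho y_m=y_m$. Define linear retractions $r_m:Y\to X$ by
\[
r_m|_X=\mathrm{id},\qquad r_m(y)=y_m,\qquad r_m(h,0)=(h|m,0)\quad(h\in H).
\]
Checking on $X$, on $y$ and on $H\oplus0$ shows that
\begin{equation}\label{eq_Retract}
r_m\text{ commutes with $\rho$, and with $e_n$ for all $n<m$.}
\end{equation}

Make $U\otimes Y$ an $R_0$-module by letting $\BB$ and the $g_\xi$ act on $U$, the $e_n$ act on $Y$, and $\varphi$ act as $\sigma\otimes\rho$. The same rules define the following modules, which we call \textbf{pieces}. In both types $\alpha\le\beta\le\Omega$.
\begin{enumerate}[label=(\Roman*)]
\item $(U_{<\beta}/U_{<\alpha})\otimes X'$ with $\varphi=0$, where $\alpha$ is not a limit.
\item $(U_{<\beta}/U_{<\alpha})\otimes Z$, where $Z$ is $Y$ or $X/X'$, and each of $\alpha,\beta$ is $0$ or a limit.
\end{enumerate}
Let $\K_0$ be the closure of the pieces under finitely many extensions. It contains $U\otimes X$ and $U\otimes Y$.

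\begin{lemma}
$\K_0$ is $\cc$-Kaplansky.
\end{lemma}

\begin{proof}
We show that each $M\in\K_0$ has cofinally many submodules $M_0$ of size $\le\cc$ with $M_0,M/M_0\in\K_0$. A piece with $\beta<\Omega$ has size at most $\cc$. If $\alpha<\beta=\Omega$, cut the piece at an arbitrarily large ordinal $\gamma<\Omega$, taking $\gamma$ to be a successor in type (I) and a limit in type (II). Both the submodule and the quotient are pieces.

The property passes to an extension $0\to M'\to M\to M''\to0$. Given a subset of $M$ of size $\le\cc$, choose a suitable $M_0''\subseteq M''$ containing its image. Choose a submodule $T\subseteq M$ of size $\le\cc$ that contains the subset and has image $M_0''$. Then choose a suitable $M_0'\subseteq M'$ containing $T\cap M'$. The module $M_0=T+M_0'$ is an extension of $M_0''$ by $M_0'$, and $M/M_0$ is an extension of $M''/M_0''$ by $M'/M_0'$.
\end{proof}

For an $R_0$-module $M$, put $\widehat M=\prod_ne_nM$ and define $\iota:M\to\widehat M$ by $\iota(x)=(e_nx)_n$. This map commutes with $\BB$ and the $g_\xi$.

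\begin{lemma}\label{lem_Closed}
Every $M\in\K_0$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\iota$ is injective;
\item for each limit $\delta<\Omega$, no nonzero element of $\widehat M/\iota M$ of weight $\delta$ is killed by all the $g_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $M\mapsto\widehat M$ is exact. By the snake lemma, (a) passes to extensions, and $M\mapsto\widehat M/\iota M$ is exact on modules satisfying (a). So (a) and (b) together pass to extensions, and we may assume $M$ is a piece. Then (a) is clear.

Let $x\in\widehat M$ represent an element of weight $\delta$ killed by all the $g_\xi$. Only countably many $u_\gamma$ occur in $x$. Multiplying by a $p\in\BB$ that contains $\delta$ and none of the other $\gamma$, we may assume that $x=0$, or that $\alpha\le\delta<\beta$ and $x=(u_\delta\otimes z_n)_n$. In type (II) we have $Z=\prod_ne_nZ$, so $x\in\iota M$. In type (I) we have $\alpha<\delta$, so $g_\xi u_\delta=u_\alpha$ for some $\xi$. Then $(u_\alpha\otimes z_n)_n\in\iota M$, which forces $z_n=0$ for almost all $n$. Again $x\in\iota M$.
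\end{proof}

Suppose $U\otimes X\subseteq C\in\K_0$ and $c\in C$. A \textbf{thread} for $c$ in $C$ is a sequence $(c_\alpha)_{\alpha<\Omega}$ in $C$ such that
\[
c_0=c,\qquad\varphi c_\alpha=c_{\alpha+1},\qquad e_nc_\alpha=u_\alpha\otimes e_ny\quad\text{for all $\alpha$ and $n$.}
\]
It is unique if it exists, by Lemma \ref{lem_Closed}(a). For example, $(u_\alpha\otimes y)_\alpha$ is a thread in $U\otimes Y$.

\begin{lemma}\label{lem_Thread}
Let $U\otimes X\subseteq C\subseteq D$ with $C,D\in\K_0$. If $c\in C$ has a thread in $D$, then the thread lies in $C$.
\end{lemma}

\begin{proof}
We show $c_\alpha\in C$ by induction. Successor steps use $\varphi$. At a limit $\delta$, the element $x=(u_\delta\otimes e_ny)_n$ belongs to $\widehat C$ and has weight $\delta$. Each $g_\xi x$ equals $\iota(c_\beta)$ for some $\beta<\delta$, and so lies in $\iota C$. By Lemma \ref{lem_Closed}(b), $x=\iota(c')$ for some $c'\in C$. By Lemma \ref{lem_Closed}(a) for $D$, we have $c'=c_\delta$.
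\end{proof}

\subsection{The second sort}

Let $\cW$ be the class of $\Lambda$-modules having a finite filtration with factors isomorphic to members of $\cL$. We need the following instance of Ringel's simplification \cite{Rin}.

\begin{fact}\label{fact_Ringel}
Every nonzero map from a member of $\cL$ to a member of $\cW$ is injective. If $W'\subseteq W$ are both in $\cW$, then $W/W'\in\cW$.
\end{fact}

\begin{proof}
Let $f:L\to W$ be nonzero, and let $W_i$ be the first term of a filtration of $W$ that contains $f(L)$. By rigidity, $L\to W_i/W_{i-1}$ is an isomorphism. So $f$ is injective, $W_i=W_{i-1}\oplus f(L)$, and $W/f(L)\in\cW$. The second assertion follows by induction on the length of a filtration of $W'$.
\end{proof}

Put $R_1=\BB\otimes\Lambda$. Let $\K_1$ be the class of graded $R_1$-modules $M$ such that $M_\alpha\in\cW$ for all sufficiently large $\alpha<\Omega$. By Lemma \ref{lem_Graded}, $\K_1$ is closed under extensions. If $M\in\K_1$ and $N\subseteq M$ is any submodule of size $\le\cc$, then $N_\alpha=0$ for all large $\alpha$, so $N$ and $M/N$ lie in $\K_1$.

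\subsection{Proof of Proposition \ref{prop_Example}}

Let $R$ be the triangular matrix ring with diagonal entries $R_0,R_1$ and off-diagonal entry $R_1\otimes R_0$. It has size $\cc$. Its modules are the triples $M=(M^0,M^1,\ell)$, where $M^i$ is an $R_i$-module and $\ell:M^0\to M^1$ is $k$-linear. Let $\K$ consist of the triples with $M^0\in\K_0$ and $M^1\in\K_1$. This class is closed under extensions. It is $\cc$-Kaplansky: first choose the submodule of $M^0$, and then a submodule of $M^1$ of size $\le\cc$ containing its image under $\ell$.

Fix an $R_1$-module $Q$ of size $\lambda$, all of whose elements have weight $0$. Fix a linear map $\tau:Y\to k$ with $\tau X=0$ and $\tau y=1$, and a nonzero $z_L$ in each $L\in\cL$. Put
\[
A=(U\otimes X,\ Q,\ 0),\qquad B_L=\big(U\otimes Y,\ Q\oplus(U\otimes L),\ \ell\big),\qquad b_L=u_0\otimes y,
\]
where $\ell(u\otimes v)=\tau(v)\,u\otimes z_L$. Then $A\subseteq B_L$ are members of $\K$ of the required sizes.

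The map $1\otimes r_m$ and the projection onto $Q$ together form a $k$-linear retraction $B_L\to A$. By \eqref{eq_Retract}, it commutes with $\ell$, with $R_1$, and with all the generators of $R_0$ except possibly the $e_n$ with $n\ge m$. A finite system of equations involves only finitely many generators. So for large $m$ this retraction carries a solution in $B_L$ to a solution in $A$. Hence $A$ is pure in $B_L$.

Let $A\subseteq C\in\K$ and $c\in C^0$. Say that $c$ \emph{detects $L$ in $C$} if it has a thread $(c_\alpha)$ in $C^0$ and, for all large $\alpha$, $\ell(c_\alpha)$ is a nonzero element of a submodule of $C^1_\alpha$ isomorphic to $L$. Clearly $b_L$ detects $L$ in $B_L$.

We claim that if $A\subseteq C\subseteq D$ are in $\K$ and $c\in C$, then $c$ detects $L$ in $C$ if and only if it does so in $D$. The forward direction is clear. For the converse, the thread lies in $C^0$ by Lemma \ref{lem_Thread}. For large $\alpha$ we have $D^1_\alpha/C^1_\alpha\in\cW$. The copy of $L$ in $D^1_\alpha$ maps to this quotient with $\ell(c_\alpha)\ne0$ in the kernel. By Fact \ref{fact_Ringel} the map is zero, so the copy lies in $C^1_\alpha$. This proves the claim, and shows that detecting $L$ depends only on the Galois type.

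Finally, suppose $c$ detects both $L$ and $L'$ in $C$. Since threads are unique, for large $\alpha$ the module $C^1_\alpha\in\cW$ contains copies of $L$ and $L'$ with nonzero intersection. Apply Fact \ref{fact_Ringel} to the quotient by the copy of $L'$. It shows that the copy of $L$ is contained in that of $L'$, and rigidity gives $L=L'$. So the types of the $b_L$ are distinct. \qed

\subsection{Proof of part (3) of Theorem \ref{thm_Kap}}

Vector spaces with four distinguished subspaces form a full subcategory of the modules over a finite-dimensional $k$-algebra. That algebra is a quotient of $k\langle x_1,x_2,\dots\rangle$. So these spaces form a full subcategory of $\Lambda$-Mod, with $x_0$ acting as zero.

G\"obel and May \cite{GM} showed that for every infinite $\lambda$ there is such a space of dimension $\lambda$ whose only endomorphisms are scalars. Let $L$ be the corresponding module, and let $x_0$ act instead as each of the $2^\lambda$ linear maps $L\to L$ in turn. This produces a rigid class of $2^\lambda$ modules of size $\lambda$.

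For $\lambda>\cc$, apply Proposition \ref{prop_Example} to this class, and keep only the members of $\K$ of size at most $\lambda$. The resulting class is closed under extensions and is $\cc$-Kaplansky. It is trivially $\lambda$-Kaplansky, since it contains $0$. It contains $A$ and all the $B_L$, so there are at least $2^\lambda$ types over $A$ for either class of morphisms. \qed

\section{Proof of Theorem \ref{thm_VP}}

The implication (2)$\implies$(3) is immediate.

\subsection{(3) implies (1)}

If Vop\v{e}nka's Principle fails, there is a proper class of graphs among which the only homomorphisms are the identities \cite[Chapter 6]{AR}. G\"obel and Prze\'zdziecki \cite{GP} constructed a functor $G$ from graphs to $k$-vector spaces with four distinguished subspaces such that $\Hom(G\Gamma,G\Gamma')$ has basis $\Hom(\Gamma,\Gamma')$. Applying $G$ gives a rigid proper class of $\Lambda$-modules. By Proposition \ref{prop_Example}, there is a Kaplansky class closed under extensions that has, for every $\lambda>|R|$, a proper class of types over some member of size $\lambda$. This holds for both $\Pure$ and $\Mono$, so (3) fails.

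\subsection{(1) implies (2)}

Assume Vop\v{e}nka's Principle. By \cite[Theorem 6]{Ham}, there are arbitrarily large \textbf{$\K$-extendible} cardinals $\kappa$. This means that for every $\eta>\kappa$ there is an elementary embedding
\[
j:(V_\eta,\in,\K\cap V_\eta)\longrightarrow(V_{\eta'},\in,\K\cap V_{\eta'})
\]
with critical point $\kappa$ and $j(\kappa)>\eta$. Fix such a $\kappa$ with $R,\cS\in V_\kappa$. It is inaccessible. We always take $\eta$ to be a limit ordinal above the ranks of the modules under discussion.

For a module $M\in V_\eta$, the restriction $j|_M:M\to j(M)$ is an $R$-linear embedding. It is $\kappa$-pure, because $j$ maps a system of $<\kappa$ equations to its pointwise image. Moreover, $j$ preserves membership in $\K$ and $\cS$-purity of inclusions.

Let $B_0$ and $A$ be submodules of $B$, and consider the condition
\begin{equation}\label{eq_Local}
\parbox{0.8\textwidth}{every submodule $S\subseteq B$ of size $<\kappa$ has a homomorphism to $B_0$ that fixes $S\cap B_0$ pointwise and maps $S\cap A$ into $A$.}
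\end{equation}
Suppose it holds. Apply its image under $j$ to the pointwise image $j[B]\subseteq j(B)$, which has size $<j(\kappa)$. This gives a homomorphism
\begin{equation}\label{eq_Global}
r:B\to j(B_0)\qquad\text{with}\qquad r|_{B_0}=j|_{B_0}\quad\text{and}\quad r(A)\subseteq j(A).
\end{equation}
Condition \eqref{eq_Local} asks for a solution in $B_0$ to the $<\kappa$ equations describing $S$ over $S\cap B_0$, with certain unknowns required to lie in $A$. So it holds if $A=0$ and $B_0$ is $\kappa$-pure in $B$. By elementarity, it also holds if $B_0=\N\cap B$ for a $<\kappa$-closed model $\N$ containing $A$ and $B$.

\begin{lemma}\label{lem_Amalg}
Let $P$ be any module, and let $e:P\to E$ and $e':P\to E'$ be $\kappa$-pure embeddings with $E,E'\in\K$. Then $e$ and $e'$ can be amalgamated by morphisms of $(\K,\cM)$.
\end{lemma}

\begin{proof}
By \eqref{eq_Global} there are maps $r:E\to j(P)$ and $r':E'\to j(P)$ with $re=r'e'=j|_P$. Map $E$ and $E'$ into $j(E)\oplus j(E')\in\K$ by
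\[
\big(j|_E,\ j(e')\circ r\big)\qquad\text{and}\qquad\big(j(e)\circ r',\ j|_{E'}\big).
\]
Both maps are $\kappa$-pure embeddings by Fact \ref{fact_Pure}(2). For $p\in P$, they send $e(p)$ and $e'(p)$ respectively to $\big(j(e(p)),j(e'(p))\big)$.
\end{proof}

Now suppose $\lambda^\kappa=\lambda$. Let $A\subseteq B$ be $\cS$-pure with $A,B\in\K$ and $|A|=\lambda$, and let $b\in B$. Take a $<\kappa$-closed model $\N$ of size $\kappa$ containing $A,B,b$, and put $B_0=\N\cap B$ and $P=A+B_0$. Choose $r$ as in \eqref{eq_Global}, and put $d=j|_B-r:B\to j(B)$. Then $d(B_0)=0$ and $d(A)\subseteq j(A)$. So we may define
\[
e:P\longrightarrow E=B\oplus j(A),\qquad e(p)=(p,d(p)).
\]
We have $E\in\K$, and $e|_A$ is $\cS$-pure. The split embedding $(1,d):B\to B\oplus j(B)$ and the $\cS$-pure inclusion $E\subseteq B\oplus j(B)$ are morphisms of $(\K,\cM)$. They show that $b$ has the same type over $A$ as the pair $(e|_A,e(b))$.

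The map $(x,x')\mapsto r(x)+x'$ sends $E$ into $j(B_0)+j(A)=j(P)$, and its composite with $e$ is $j|_P$. By Fact \ref{fact_Pure}(2), $e$ is $\kappa$-pure. Lemma \ref{lem_Amalg} now shows that the type of $b$ is determined by the isomorphism class of $(P,b)$ over $A$. Since $|P/A|\le\kappa$, Lemma \ref{lem_Count}, applied with $\kappa^+$, shows that $(\K,\cM)$ is $\lambda$-stable. A single $\kappa$ serves for both $\Pure$ and $\Mono$. \qed

\end{document}
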